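\documentclass[twoside,reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Instability by linearization]{A necessary and sufficient condition for instability by linearization of $\mathcal C^1$ systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to determine all the bounded operators $L$ on a separable Hilbert space for which exponential instability of the linearization $L$ forces Lyapunov instability of every $\mathcal C^1$ system. For Ordinary Differential Equations this happens if and only if the classical spectral gap condition of Daleckii and Krein holds. Thus every operator without such a gap is the linearization of a $\mathcal C^1$ vector field at a stable equilibrium. For maps the answer is different: it happens if and only if $L-\lambda$ is semi-Fredholm along some circle $|\lambda|=\rho$, with $\rho$ between $1$ and the spectral radius. This condition implies instability in every Banach space. The known $\mathcal C^1$ examples of stabilization, due to Rodrigues and Sol\`a-Morales, use an operator that is a limit of stable ones. Our construction also works when all the operators near $L$ are unstable.
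\end{abstract}

\maketitle

\section{Introduction}

In \cite{RS1} and \cite{RS2}, H.M. Rodrigues and J. Sol\`a-Morales built a map and an Ordinary Differential Equation (ODE) in $\ell^2$, both of class $\mathcal C^1$ in the Fr\'echet sense, for which the origin is asymptotically stable although the linearization is exponentially unstable. The map answered a question of T. Gallay, B. Texier and K. Zumbrun \cite{GTZ}; see also the discussion by \'A. Garab, M. Pituk and C. P\"otzsche \cite{GPP}.

The problem behind these examples goes back to the books of J.L. Daleckii and M.G. Krein \cite[Ch.~VII]{DK} and D. Henry \cite[\S5.1]{Henry}: when does the linear part alone guarantee instability? There are two classical sufficient conditions. One is that the remainder be $O(|x|^{1+p})$ with $p>0$. The other, which asks nothing more of a $\mathcal C^1$ nonlinearity, is a gap in the unstable part of the spectrum. The examples show that one cannot drop both conditions. They do not tell for which linear parts the principle of linearized instability holds in the class $\mathcal C^1$.

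The present paper answers this question. Let $H$ be a separable real Hilbert space. Spectral notions refer to the complexification, and $r(L)$ is the spectral radius. An operator is \emph{semi-Fredholm} if its range is closed and its kernel or its cokernel has finite dimension. Stability is always meant in the sense of Lyapunov.

\begin{thm}\label{ode}
Let $L\in\mathcal L(H)$ and suppose that $s=\max\Real\sigma(L)>0$. The following are equivalent.
\begin{itemize}
\item[(a)] The origin is unstable for every ODE $x'=F(x)$ of class $\mathcal C^1$ with $F(0)=0$ and $DF(0)=L$.
\item[(b)] For some $c\in(0,s)$ the line $\Real z=c$ does not meet $\sigma(L)$.
\end{itemize}
\end{thm}

\begin{thm}\label{map}
Let $L\in\mathcal L(H)$ and suppose that $r(L)>1$. The following are equivalent.
\begin{itemize}
\item[(a)] The origin is unstable for every map $T$ of class $\mathcal C^1$ with $T(0)=0$ and $DT(0)=L$.
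\item[(b)] For some $\rho\in(1,r(L))$ the operator $L-\lambda$ is semi-Fredholm whenever $|\lambda|=\rho$.
\end{itemize}
\end{thm}

When (b) fails, in either theorem, the stable system that we construct is defined on all of $H$, is of class $\mathcal C^\infty$ outside the origin, and has a derivative that is everywhere as close to $L$ as we wish. In particular $T$ can be taken to be a diffeomorphism if $L$ is invertible. When (b) holds, the instability is robust, and no Hilbert structure is needed.

\begin{thm}\label{banach}
Let $X$ be a Banach space and let $L\in\mathcal L(X)$ satisfy condition {\rm(b)} of Theorem \ref{map}. There is $\e>0$ such that the origin is unstable for $T=L+N$ whenever $N(0)=0$ and $N$ is $\e$-Lipschitz near $0$.
\end{thm}

Let us look at some consequences. Let $B$ be the backward shift on $\ell^2$, whose spectrum is the closed unit disc. The operators $2B$ and $2B\oplus2B^*$ have no spectral gap, and yet every $\mathcal C^1$ map with one of these linearizations is unstable. On the other hand, the ODE $x'=Bx$ can be stabilized by a $\mathcal C^1$ term of higher order. All the operators at distance less than $1/2$ from $B$ have the eigenvalue $1/2$, so we obtain a stable equilibrium of a field $F$ such that $DF(x)$ has this eigenvalue at \emph{every} point $x$. The same example shows that ``stable'' cannot be improved to ``asymptotically stable'' in our results. Indeed, $B$ is onto and has a one-dimensional kernel, so any $\mathcal C^1$ field with this linearization has a curve of equilibria through $0$. Finally, Theorem \ref{ode}, applied to the spectral subspace of $\Delta+1$ for $[-1,1]$, stabilizes $u_t=\Delta u+u$ in $L^2(\R^d)$ by a nonlocal $\mathcal C^1$ term of higher order.

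There is earlier work on both sides of the problem. V.E. Slyusarchuk gave examples of stabilization by perturbations that are arbitrarily small relative to $|x|$ in \cite{S78} and, according to \cite[\S3.1]{MST}, by a Lipschitz perturbation that is $o(|x|)$ in \cite{S85}. V. M\"uller, R. Schnaubelt and Y. Tomilov observe in the same place that D.A. Herrero's theorem \cite{Herrero} on normal limits of nilpotent operators gives small linear perturbations that stabilize certain self-adjoint operators. Their main results deduce instability from the essential spectrum when the nonlinearity is compact. Sufficient conditions for the instability of difference equations are also the subject of \cite{S83,S99}. We have not been able to consult these two papers, and parts of Theorem \ref{banach}, in particular the first case of its proof, may overlap with them. We know of no earlier necessary and sufficient condition in the class $\mathcal C^1$.

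We leave two problems open. One is to characterize the operators that can be made asymptotically stable. The other is to find the analogues of Theorems \ref{ode} and \ref{map} in other Banach spaces and for general unbounded generators.

The examples of \cite{RS1,RS2} start from a weighted shift of S. Kakutani that is a limit of nilpotent operators, and use better and better stable approximations on smaller and smaller spherical shells. We keep the idea of the shells, but in general there are no stable approximations to put on them. We show instead that a small \emph{time-periodic} linear perturbation always stabilizes. To use it in an autonomous system we need a clock, and the clock has to be started by every orbit that tries to escape, however slowly. This is the main difficulty. We solve it by feeding functions of $|x(t)|$ into a Hardy space: by the propagation of smallness for holomorphic functions, no orbit coming from near the origin can cross a shell without exciting a growing mode. We pass this signal to faster and faster modes until it dominates the orbit, and then turn it into a rotation of bounded amplitude. The angle of this rotation is the clock.

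\section{Notation and the fundamental Lemmas}\label{lemmas}

We treat together the \emph{continuous case} $x'=Lx+N(x)$ and the \emph{discrete case} $x\mapsto Lx+N(x)$. We put $h(z)=\Real z$ in the first and $h(z)=\log|z|$ in the second. In both, $s(L)=\max h(\sigma(L))$ is the exponential growth rate of the linear system, and it is upper semicontinuous in $L$. Smooth means $\mathcal C^\infty$. We fix a smooth function $\beta$ with $0\le\beta'\le2$ that equals $0$ near $(-\infty,0]$ and $1$ near $[1,\infty)$.

Let $\Sigma(L)$ be the set of $\lambda$ for which $L-\lambda$ is not semi-Fredholm. We use the following standard facts, valid in Banach spaces \cite[Ch.~III]{Muller}. The set $\Sigma(L)$ is compact. Outside it, the index of $L-\lambda$, with values in $\Z\cup\{\pm\infty\}$, is locally constant. In the unbounded component of $\C\setminus\Sigma(L)$ the spectrum consists of isolated eigenvalues. If $\lambda\in\Sigma(L)$ and $\delta>0$, then $L-\lambda$ has norm at most $\delta$ on some infinite-dimensional closed subspace, and the same holds for its adjoint.

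In this section and the next we construct stable systems under the hypothesis
\begin{equation}\label{nogap}
s(L)>0\quad\text{and}\quad[0,s(L)]\subset h(\Sigma(L)).
\end{equation}
Let us call $L$ \emph{confinable} if for every $\e>0$ there are a smooth $N:H\to H$, with $N(0)=0$ and $\Lip N\le\e$, and numbers $0<a<b$, such that all forward orbits of the system given by $L+N$ that start in $|x|\le a$ remain in $|x|<b$. We do not ask that $DN(0)=0$. Hence confinability passes to norm limits, and it clearly passes to similar operators.

\begin{lem}\label{shells}
Let $L$ be confinable and $0<\e\le1$. There is $N\in\mathcal C^1(H,H)$, smooth outside $0$, with $N(0)=0$, $DN(0)=0$ and $\Lip N\le\e$, such that the origin is stable for $L+N$.
\end{lem}

\begin{proof}
Let $C=\|L\|+2$. Take $N_j,a_j,b_j$ as in the definition, with $\Lip N_j\le\e/(5j)$. Replacing $N_j(x)$ by $\theta_jN_j(x/\theta_j)$, we may suppose that $2b_{j+1}<a_j/(2C)$. Put
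\[
N(x)=\sum_{j\ge1}\beta\Bigl(\frac{2C|x|}{a_j}-1\Bigr)\Bigl(1-\beta\Bigl(\frac{|x|}{b_j}-1\Bigr)\Bigr)N_j(x).
\]
The terms are supported in disjoint shells that shrink to $0$, and the derivative of the $j$-th has norm at most $\e/j$. This gives the regularity. Also $N=N_j$ on $a_j/C\le|x|\le b_j$. An orbit going from $|x|<a_j/C$ to $|x|\ge b_j$ would contain a piece of an orbit of $L+N_j$ going from $|x|\le a_j$ to $|x|\ge b_j$. So there is no such orbit.
\end{proof}

A \emph{block} of $L$ is an infinite-dimensional closed subspace $E$, with $E$ and $E^\perp$ invariant, together with an orthogonal complex structure on $E$ for which $L|_E$ is multiplication by a scalar. We write this scalar as $\lambda$ in the continuous case, and we require it to be of the form $e^\lambda$, $|\Imag\lambda|\le\pi$, in the discrete case. We call $\lambda$ the \emph{exponent} and $\Real\lambda$ the \emph{rate} of the block. Always $|\Imag\lambda|\le\omega:=\pi+\|L\|$. On a finite orthogonal sum of blocks, $D$ denotes the operator that multiplies each block by its exponent. A block can be split into finitely or countably many copies of itself.

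We call $L$ \emph{rich} if $s(L)>0$ and there is a sequence of mutually orthogonal blocks such that the closure of the set of their rates contains $[-\eta,s(L)]$ for some $\eta>0$. Blocks of a rich operator are always taken from such a sequence. Removing finitely many of them does not affect the density of the rates.

The next lemma combines a triangular form familiar from operator approximation \cite{AFV} with the method of C. Davis and P. Rosenthal \cite{DR} for the Sylvester equation.

\begin{lem}\label{rich}
If \eqref{nogap} holds, then $L$ is a norm limit of operators that are similar to rich operators.
\end{lem}

\begin{proof}
Write $s=s(L)$ and fix $0<\eta<1$. For each $c\in[0,s]$ choose $\mu(c)\in\Sigma(L)$ with $h(\mu(c))=c$. Let $I$ be a closed segment within distance $\eta$ of $\mu(s)$, avoiding $\mu(s)$ and its conjugate, such that $h(I)=[s,s_*]$ with $s_*>s$. Around each $\mu(c)$ take an open disc of radius less than $\eta$. For $c<s$ we ask that its closure lie in $\{h<s\}$. For $c=s$ we ask that its closure and the conjugate of its closure lie in $\{h<s_*\}\setminus I$. By compactness we can select finitely many of these discs $\Delta_1,\dots,\Delta_n$, with centers $\mu_k$, radii $\eta_k$ and $\mu_n=\mu(s)$, such that the closed concentric discs $I_k$ of radii $\eta_k/2$ satisfy
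\[
[-\eta',s+\eta']\subset h(I_1)\cup\dots\cup h(I_n)
\]
for some $0<\eta'<s_*-s$. Put $I_*=I\cap\{h\ge s+\eta'\}$.

Every two-dimensional subspace of $H_\C$ contains a vector $p+iq$ with $p,q\in H$ orthonormal, because the complex quadratic form $|p|^2-|q|^2+2i\langle p,q\rangle$ has a nontrivial zero in it. Therefore, orthogonally to any finite set of vectors, there is a real plane with an orthogonal complex structure on which $L$ is as close as we wish to multiplication by $\mu_k$. The same holds for $L^*$ and $\bar\mu_k$. Choosing such planes inductively, with small summable errors, we obtain mutually orthogonal infinite-dimensional spaces $V_k,Y_k$, with complex structures, that have the following property. Let $P,Q$ be the orthogonal projections onto $V=\bigoplus V_k$ and $Y=\bigoplus Y_k$, and let $\mu$ multiply $V_k$ and $Y_k$ by $\mu_k$. Then $E_1=LP-\mu P$ and $E_2=QL-\mu Q$ are as small as we wish. Since $QE_1=E_2P$, the operator $L_1=L-E_1-E_2(1-P)$ satisfies
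\[
L_1P=\mu P,\qquad QL_1=\mu Q.
\]
We arrange that $\|L_1-L\|<\eta$ and $s(L_1)<s+\eta'$. With $H'=V^\perp$, write $L_1=\left(\begin{smallmatrix}\mu&C\\0&M_0\end{smallmatrix}\right)$ on $V\oplus H'$.

Identify each complex space $Y_k$ with the space of square-summable sequences in $H'_\C$, and let $\pi_{k,j}x$, $j\ge0$, be the coordinates of the $Y_k$-component of $x\in H'$. We define $M$ by changing the $Y$-component of $M_0$ as follows:
\[
\pi_{k,0}Mx=\mu_k\pi_{k,0}x+\delta x,\qquad
\pi_{k,j}Mx=\mu_k\pi_{k,j}x+\eta_k\pi_{k,j-1}x\quad(j\ge1).
\]
Then $\|M-M_0\|\le\eta+n\delta$. Extend these identities complex-linearly to $H'_\C$. For $z\in\Delta_k$ a telescoping sum gives
\[
\sum_{j\ge0}\Bigl(\frac{z-\mu_k}{\eta_k}\Bigr)^j\pi_{k,j}(M-z)x=\delta x,
\]
so $M-z$ is bounded below when $\delta>0$.

When $\delta=0$, $M$ is triangular on $(H'\ominus Y)\oplus Y$. The powers of its first diagonal entry are compressions of the powers of $L_1$, so the spectrum of that entry lies in $\{h<s+\eta'\}$. The spectrum of the second consists of the closures of the $\Delta_k$ and their conjugates. Hence $s(M)<s_*$ and $\sigma(M)\cap I_*=\emptyset$. We fix $0<\delta<\eta/n$ so small that both properties persist.

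Now split each $V_k$ into countably many infinite-dimensional complex subspaces, and let $A$ act on them by scalars that form a dense subset of $I_k$, or of $I_n\cup I_*$ if $k=n$. The operator $A\oplus M$ is rich, with $s(A\oplus M)=s_*$, and $L_2=\left(\begin{smallmatrix}A&C\\0&M\end{smallmatrix}\right)$ is within $4\eta$ of $L$. These two operators are conjugated by $\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$ if $ZM-AZ=C$, and it remains to solve this equation.

The operator $A$ is normal, and $M-z_0$ has a left inverse $G$ for each $z_0\in\sigma(A)$. By compactness, the identity of $V_\C$ is a finite sum of spectral projections $\Pi$ of $A$, each with $\|(A-z_0)\Pi\|\,\|G\|<1$ for some such $z_0$. The series $\sum_{j\ge0}(A-z_0)^j\Pi CG^{j+1}$ solves the equation with right-hand side $\Pi C$. We add these solutions and take the real part.
\end{proof}

By Lemmas \ref{shells} and \ref{rich}, it is enough to prove that rich operators are confinable. For this we need two linear lemmas. The first uses slow rotations, in the spirit of V.M. Millionshchikov \cite{Mil} and I.D. Berg \cite{Berg}.

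\begin{lem}\label{swap}
Let $L$ be rich, let $E,E'$ be two of its blocks, with rates $c,c'\in[-\eta,s(L)]$, and let $\delta>0$. There are a finite sum of blocks $R\supset E\oplus E'$ and a smooth $K:\R\to\mathcal L(R)$, compactly supported in an interval $(0,\ell)$, with $\|K\|+\|K'\|\le\delta$, such that the solution of $\Phi'=(D+K)\Phi$, $\Phi(0)=1$, has these properties:
\begin{itemize}
\item[(i)] $\Phi(\ell)$ interchanges $E$ and $E'$ and preserves $R\ominus(E\oplus E')$;
\item[(ii)] $|\Phi(t)x|=e^{\gamma(t)}|x|$ for all $x\in E$, where $\gamma$ is smooth and $\gamma'\ge\min(c,c')$.
\end{itemize}
The additional blocks can be chosen outside any given finite family.
\end{lem}

\begin{proof}
Suppose first that $|c-c'|$ is small, and take $R=E\oplus E'$. Write $D=\diag(c,c')+\Omega$, where $\Omega$ is skew and diagonal and $\|\Omega\|\le\omega$. Identify $E$ with $E'$ isometrically, and let $O(t)$ be the rotation of $E\oplus E'$ by the angle $\frac\pi2\beta(t/\ell)$. Put
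\[
\Phi(t)=e^{t\Omega}O(t)\diag\bigl(e^{\gamma(t)},e^{(c+c')t-\gamma(t)}\bigr),
\]
where $\gamma(0)=0$ and $\gamma'=c+(c'-c)\beta(t/\ell)$. Then (i) and (ii) hold, and
\[
K=e^{t\Omega}\bigl[O'O^{-1}+O\diag(\gamma',c+c'-\gamma')O^{-1}-\diag(c,c')\bigr]e^{-t\Omega}.
\]
This is compactly supported in $(0,\ell)$, and for $\ell\ge1$ we have $\|K\|+\|K'\|\le C(\omega)(1/\ell+|c-c'|)$.

In general, choose blocks $E=E_0,E_1,\dots,E_n=E'$ with rates between $c$ and $c'$ and with consecutive rates close enough. Perform the exchanges $(0,1),(1,2),\dots,(n-1,n)$ and then $(n-2,n-1),\dots,(0,1)$, one after another.
\end{proof}

In the discrete case of the next lemma the initial time is any real number. This matters because our clock will have an arbitrary phase.

\begin{lem}\label{periodic}
Let $L$ be rich and $\delta>0$. There are a smooth periodic $K:\R\to\mathcal L(H)$ with $\|K\|\le\delta$ and a constant $C_*\ge1$ such that, for all $t_0\in\R$, the solutions of
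\[
x'=(L+K(t))x,\qquad\text{respectively}\qquad x(t+1)=(L+K(t))x(t),
\]
satisfy $|x(t)|\le C_*|x(t_0)|$ at all later times.
\end{lem}

\begin{proof}
It suffices to obtain $\|K\|=O(\delta)$ for small $\delta$. We begin with the discrete case. A \emph{move} of integer length $p$ is a smooth $K$ of norm $O(\delta)$, compactly supported in $(0,p)$. Its propagators are
\[
G_\theta=(L+K(\theta+p-1))\cdots(L+K(\theta)),\qquad0\le\theta<1.
\]
When moves are concatenated, their propagators multiply. Fix a block $E$ with rate $c\in(-\eta,0)$ and a block $E'$ with exponent $\lambda'$ and rate $c'>s(L)-\delta$. With $\Phi$ from Lemma \ref{swap}, the function $\Phi(t)\Phi(t-1)^{-1}-e^D$, extended by zero to $R^\perp$, is a move of any integer length $p\ge\ell+1$. All its propagators send $E^\perp$ into $E'^\perp$ and $E'$ into $E$.

Next we find a move whose propagators send $E'^\perp$ into $E'$. It copies the state into $E'$, lets the copy grow faster than the original, and then uses the copy to erase the original. Let $\alpha(t)=\sin(\frac\pi2\beta(t))\cos(\frac\pi2\beta(t-1))$. This function is supported in $(0,2)$, and $\alpha(\theta)^2+\alpha(\theta+1)^2=1$. Take real isometries $J_1,J_2:E'^\perp\to E'$ with orthogonal ranges and set
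\[
J(t)=\alpha(t)\bigl(\cos(\pi t/2)J_1+\sin(\pi t/2)J_2\bigr).
\]
Then $J(t)^*J(t)=\alpha(t)^2$, and $J(t)^*J(t+j)=0$ for integers $j\ne0$. For $p\ge4$ let $b$ be smooth and supported in $(1,p)$, with $0\le b\le\delta$ and $b=\delta$ on $[2,p-1]$. Put
\[
\phi(t)=\exp\Bigl(\lambda't+\int_0^tb\Bigr),\qquad
\Gamma(t)=\delta^{-1}\sum_{j\ge0}L^jJ(t-j)^*\phi(t)^{-1}.
\]
For $(y,v)\in E'^\perp\oplus E'$ consider
\begin{align*}
y(t+1)&=Ly(t)-\alpha(t-p+2)^2L\Gamma(t)v(t),\\
v(t+1)&=\phi(t+1)\bigl(\phi(t)^{-1}v(t)+\delta J(t)y(t)\bigr).
\end{align*}
Since $c'+\delta>s(L)$, the norm of $\Gamma$ on $[p-2,p]$ tends to $0$ as $p\to\infty$. So this system is a move when $p$ is large. Suppose that $v(\theta)=0$. For $t=\theta+2,\theta+3,\dots$ we have
\[
\phi(t)^{-1}v(t)=\delta\bigl(J(\theta)+J(\theta+1)L\bigr)y(\theta),
\]
and hence $\Gamma(t)v(t)=L^{t-\theta}y(\theta)$. It follows that
\[
y(\theta+p)=\bigl(1-\alpha(\theta)^2-\alpha(\theta+1)^2\bigr)L^py(\theta)=0.
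\]

The first move, followed by the second and by the first again, is a move of some length $p_0$ with $G_\theta E^\perp\subset E$ and $\|G_\theta\|\le C$, where $C\ge1$. Split $E$ into $n$ copies $E_1,\dots,E_n$ of itself, and apply this move in turn on $E^\perp\oplus E_1,\dots,E^\perp\oplus E_n$, leaving the other copies unperturbed. Let $q=e^{cp_0}<1$ and start from a unit vector. Before the $j$-th move the $E_j$-component has norm at most $q^{j-1}$. After it, the $E^\perp$-component therefore has norm at most $Cq^{j-1}$, and the $E_j$-component has norm at most $C(Cq^{j-2}+q^{j-1})\le2C^2q^{j-2}$. The latter is multiplied by $q^{n-j}$ during the remaining moves. So the total propagators have norm at most $2C^2(n+1)q^{n-2}$, which is less than $1/2$ for large $n$. We extend $K$ periodically, and the discrete case follows.

In the continuous case $e^L$ is rich in the discrete sense. So there are $K_0,\dots,K_{p-1}$ of norm $O(\delta)$ with $\|(e^L+K_{p-1})\cdots(e^L+K_0)\|\le1/2$. The path $\Phi_j(t)=e^{tL}(1+\beta(t)e^{-L}K_j)$ joins $1$ to $e^L+K_j$, and $\Phi_j'\Phi_j^{-1}-L$ is $O(\delta)$ and compactly supported in $(0,1)$. We concatenate these perturbations and extend periodically.
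\end{proof}

\section{Construction of the stable systems}\label{construction}

Let $L$ be rich and $s=s(L)$. We are going to prove that $L$ is confinable. Let $m\ge2$ be a large integer, with $\e=s/m<1/2$. It is enough to find a confining $N$ with $\Lip N=O(\e)$, the implied constant being independent of $m$. All other constants may depend on $m$.

After changing $L$ by $O(\e)$ on finitely many blocks, we may suppose that there are blocks $W_0,\dots,W_m$ with exponents $\lambda_k$ and rates $\Real\lambda_k=k\e$, and a further block $U=U_1\oplus U_2$ of rate $\e$, split into two copies. Apply Lemma \ref{swap} to $E=W_m$ and $E'=U_1$, with $\delta=\e^2$ and with new additional blocks. We keep the names $K,\Phi,\gamma,\ell$ for the result. Let $R$ now be the sum of all the blocks mentioned in this paragraph, and extend $K$ by zero to $R$. We write $x=(y,w)\in R^\perp\oplus R$, and $w_k$ and $u$ for the components of $w$ in $W_k$ and $U$.

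Given a smooth Lipschitz $g:H\to R$ with $g(0)=0$, a \emph{$g$-motion} is a curve $x(t)=(y(t),w(t))$, $t\ge0$, with $w$ continuous, such that
\[
w'=Dw+g(y,w),\qquad y(t)=e^{tL}y(0)\ \text{ or }\ y(t)=L^{\lfloor t\rfloor}y(0),
\]
in the continuous or the discrete case respectively. In the continuous case the motions are the orbits of $L+N_g$, where $N_g=g$. In the discrete case their values at integer times are the orbits of the smooth map $x(0)\mapsto x(1)$, which we call $L+N_g$. By variation of constants, $\Lip g=O(\e)$ implies $\Lip N_g=O(\e)$. There is also $C_0>1$ such that, whenever $\Lip g\le1$,
\begin{equation}\label{apriori}
|x(t+\tau)|\le C_0|x(t)|\quad(0\le\tau\le1),\qquad|x'(t)|\le C_0|x(t)|\quad(t\notin\Z).
\end{equation}
Put $r_0=2C_0^2$. The construction has three steps.

\subsection*{First step: detecting the escape}
Let $\mathcal G=L^2((1,2);\C)$, with variable $\varrho$. Identify $W_k$ with the Hardy space $H^2$ of $\mathcal G$-valued functions on the disc $|z-\lambda_k|<\e$, normed by the quadratic mean on the boundary. Elements of $\mathcal G$ are regarded as functions that are constant in $z$. Let $\Delta_k$ now denote the disc $|z-\lambda_k|<0.95\e$, and fix a closed disc $B_k\subset\Delta_k$ on which $\Real z\ge(k+\frac78)\e$. We have
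\begin{equation}\label{eval}
|w_k(z)|_{\mathcal G}\le4|w_k|\qquad(z\in\Delta_k).
\end{equation}
Let $S$ multiply by $(z-\lambda_k)/\e$ on each $W_k$ and vanish on the rest of $R$. Then $\|S\|=1$, and $D+\e S$ is multiplication by $z$ on $W_k$.

We use the following consequence of the three circles theorem. If $\mathcal O$ is a plane domain, $B\subset\mathcal O$ is a closed disc and $B'\subset\mathcal O$ is compact, there is $\theta\in(0,1)$ such that
\begin{equation}\label{three}
\sup_{B'}|\xi|\le\bigl(\sup_B|\xi|\bigr)^\theta\bigl(\sup_{\mathcal O}|\xi|\bigr)^{1-\theta}
\end{equation}
for all bounded holomorphic $\xi$ on $\mathcal O$ with values in $\C$ or in $\mathcal G$.

Let $\varphi(t)=\exp(-t^{-1/2})$ for $t>0$ and $\varphi(t)=0$ for $t\le0$. Let $\psi\ge0$ be smooth, not identically zero, and supported in $(0,\e/(2\omega))$. Define $f_k:H\to\mathcal G\subset W_k$ by
\begin{align*}
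f_0(x)(\varrho)&=\kappa\,\varphi(|x|-\varrho)\bigl(1-\beta(|x|-r_0)\bigr),\\
f_k(x)(\varrho)&=\kappa\Lambda_k\,\psi\bigl(\log(|w_{k-1}|/\Lambda_k)\bigr),\qquad1\le k\le m,
\end{align*}
where the numbers $\Lambda_k>0$ will be chosen later. These maps are smooth and bounded. Their Lipschitz constants do not depend on the $\Lambda_k$, and we fix $0<\kappa\le1$ so that each is at most $\e/(m+1)$. Then
\[
g_1(x)=\e Sw+f_0(x)+\dots+f_m(x)
\]
has $\Lip g_1\le2\e\le1$, and along $g_1$-motions $w_k'=zw_k+f_k(x)$.

Given $a\in(0,1)$, we call a $g_1$-motion with $|x(0)|\le a$ \emph{escaping} if $|x(n)|\ge2$ for some integer $n$. We denote the first such integer by $n_0$. By \eqref{apriori}, $|x|\le r_0$ on $[0,n_0+1]$. If the motion is not escaping, then $|x|\le r_0$ for all time.

\begin{lem}\label{trigger}
There are $a$ and $t_*$, independent of the $\Lambda_k$, such that every escaping motion satisfies $|w_0(n_0+t)|\ge e^{3\e t/4}$ for all $t\ge t_*$.
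\end{lem}

\begin{proof}
Suppose that the inequality fails for some $t\ge t_*\ge1$, and put $t_1=n_0+t$. In this proof, $C$ and $c$ denote positive constants that do not depend on $a$, $t_*$, $t$, the $\Lambda_k$, the motion, or the integer $n$ below.

By \eqref{apriori}, $|x|<1$ on $[0,n_a]$, where the integer $n_a$ tends to $\infty$ as $a\to0$. Let $\varrho_n$ be the point of $[1,2]$ nearest to $\sup_{[0,n)}|x|$, and let $d_n=\varrho_{n+1}-\varrho_n\ge0$. Then
\begin{equation}\label{sumone}
\sum_{n=n_a}^{n_0}d_n=1.
\end{equation}
We will show that the increments $d_n$ are too small for this. Fix $n$ in this range, put $q_n=\min(n,t_1-n)$, and define
\[
\xi(\tau,z)=\int_{\varrho_n}^2w_0(\tau)(z)(\varrho)\,d\varrho,\qquad
\alpha(\tau)=\int_{\varrho_n}^2f_0(x(\tau))(\varrho)\,d\varrho.
\]
Then $\partial_\tau\xi=z\xi+\alpha$ and $0\le\alpha\le1$. By the definition of $\varrho_n$, we have $\alpha=0$ on $[0,n)$, so that $\xi(n,z)=e^{nz}\xi(0,z)$. By \eqref{eval}, $|\xi(n,z)|$ is at most $4r_0$ on $\Delta_0$, and at most $4e^{-\e n/2}$ on the part of $\Delta_0$ where $\Real z<-\e/2$. So \eqref{three} gives $|\xi(n,z)|\le Ce^{-cn}$ on $B_0$.

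Consider the entire function
\[
A(z)=\int_n^{t_1}e^{-(\tau-n)z}\alpha(\tau)\,d\tau.
\]
On $\Delta_0$ it equals $e^{-(t_1-n)z}\xi(t_1,z)-\xi(n,z)$. Since $t\le t_1-n$, our supposition bounds the first term on $B_0$ by $4e^{-\e(t_1-n)/8}$. Thus $|A|\le Ce^{-cq_n}$ on $B_0$. Also $|A|\le2/\e$ on the half-plane $\Real z>\e/2$. A second use of \eqref{three} gives
\begin{equation}\label{upper}
A(1)\le Ce^{-cq_n}.
\end{equation}

At $z=1$ the integrand is nonnegative, and this gives a lower bound. If $d_n>0$, then $|x|\ge\varrho_n+3d_n/4$ somewhere in $[n,n+1)$. By \eqref{apriori}, $|x|\ge\varrho_n+d_n/2$ on a subinterval of $[n,n+1)$ of length at least $cd_n$. There $\alpha\ge\kappa(d_n/4)\varphi(d_n/4)$. Hence
\[
A(1)\ge c\,d_n^2\exp(-2d_n^{-1/2})\ge c\exp(-6d_n^{-1/2}).
\]
Together with \eqref{upper}, this gives $d_n\le Cq_n^{-2}$ when $n_a$ and $t_*$ are large. So the sum in \eqref{sumone} is at most $C(1/n_a+1/t_*)$. This is a contradiction for small $a$ and large $t_*$.
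\end{proof}

\subsection*{Second step: aligning the escaping motions}
We fix this $a$. In this step we translate time along each escaping motion so that $n_0=0$. By \eqref{apriori}, the escaping motions are then uniformly bounded up to any fixed time.

\begin{lem}\label{ladder}
One can choose $\Lambda_1,\dots,\Lambda_m$ and times $0\le T_0\le\dots\le T_m$ so that, along every escaping motion and for $t\ge T_k$,
\[
f_k(x(t))=0,\qquad|w_k(t)|\ge e^{(k+\frac12)\e t},\qquad\frac d{dt}\log|w_k(t)|\ge(k+\tfrac12)\e.
\]
\end{lem}

\begin{proof}
We argue by induction, with $T_k$ independent of the $\Lambda_j$ for $j>k$. It is enough to find $T\ge0$ and $c>0$, independent of these $\Lambda_j$ and of the motion, such that
\begin{equation}\label{enough}
f_k(x(t))=0\quad\text{and}\quad|w_k(t)|\ge ce^{(k+\frac34)\e t}\qquad(t\ge T).
\end{equation}
Indeed, $|w_k(t)|^2$ is then the boundary mean of $e^{2(t-T)\Real z}|w_k(T)(z)|^2$, so $\log|w_k|$ is convex on $[T,\infty)$. Its derivative at $t$ is at least its mean slope on $[T,t]$. Since $|w_k(T)|$ is uniformly bounded, the conclusions hold from some uniform time $T_k$ on.

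For $k=0$, \eqref{enough} follows from Lemma \ref{trigger}, because $f_0=0$ when $|x|\ge r_0+1$. Let $k\ge1$, and let $\Lambda_k$ be large, in particular larger than the bound for $|x|$ up to time $T_{k-1}$. After that time, $\log|w_{k-1}|$ increases with speed between $(k-\frac12)\e$ and $s$. So $\alpha(t)=f_k(x(t))$, which is a nonnegative scalar, is a single pulse. It lasts at most $1/\omega$, it satisfies $\int\alpha\ge\kappa\Lambda_ks^{-1}\int\psi$, and it is over by the time
\[
T=\frac{1+\log\Lambda_k}{(k-\frac12)\e}.
\]
For $t\ge T$ we have $w_k(t)(z)=e^{tz}\xi(z)$, where
\[
\xi(z)=w_k(0)(z)+\int_0^Te^{-\tau z}\alpha(\tau)\,d\tau.
\]
Take $z_k=\lambda_k-\frac34\e$. The argument of $e^{-\tau z_k}$ varies by at most $1$ during the pulse. So at $z_k$ the integral has modulus at least
\[
\tfrac12e^{-(k-\frac34)\e T}\int\alpha\ \ge\ c'\Lambda_k^{1/(4k-2)},
\]
with $c'>0$ independent of $\Lambda_k$. Since $|w_k(0)(z_k)|\le4r_0$, we can fix $\Lambda_k$ so that $|\xi(z_k)|\ge1$ for all escaping motions. The functions $\xi$ are uniformly bounded on $\Delta_k$. By \eqref{three} with $B'=\{z_k\}$, the numbers $\sup_{B_k}|\xi|$ have a positive lower bound. Finally, \eqref{eval} gives $4|w_k(t)|\ge e^{(k+\frac78)\e t}\sup_{B_k}|\xi|$, and \eqref{enough} follows.
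\end{proof}

After the time $T_m$ all the $f_k$ vanish. The component $w_m$ has norm at least $e^{(s+\e/2)t}$. All the other components evolve linearly with growth rate at most $s$, so they are uniformly $O(e^{(s+\e/4)t})$. We conclude the following for large $\Lambda$. Every escaping motion has a first time $t_\Lambda$ at which $|w|=\Lambda$. Up to that time $|x|\le2\Lambda$, and
\begin{equation}\label{aligned}
\operatorname{dist}\bigl(x(t_\Lambda)/\Lambda,\ \{w\in W_m:|w|=1\}\bigr)\to0\qquad(\Lambda\to\infty),
\end{equation}
uniformly over the escaping motions.

\subsection*{Third step: the clock}
The restriction of $L$ to $U^\perp$ is rich. Lemma \ref{periodic} gives a function $K_*:\R\to\mathcal L(U^\perp)$ with $\|K_*\|\le\e$, and a constant $C_*$. Let $p$ be a period of $K_*$ so large that $\nu=\pi/p\le\e$. Identify $U_1$ and $U_2$ as complex Hilbert spaces. For $u=(u_1,u_2)\in U$ put
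\[
Ju=(-u_2,u_1),\qquad\zeta(u)=|u_1|^2-|u_2|^2+2i\langle u_1,u_2\rangle,
\]
with the real scalar product. Then $|\zeta(u)|\le|u|^2$. Let $r_1=2e^{\gamma(\ell)}>2$ and
\[
g_2(w)=K\bigl(\gamma^{-1}(\log(|w|/2))\bigr)w+\nu\beta\Bigl(\frac{|u|}{r_1}-1\Bigr)Ju-\e\beta\Bigl(\frac{|u|}{r_1}-5\Bigr)u,
\]
where the first term is zero unless $2<|w|<r_1$. Since $\gamma'\ge\e$ and $\|K\|+\|K'\|\le\e^2$, we have $\Lip g_2=O(\e)$. Define
\[
g(x)=\Bigl(1-\beta\Bigl(\frac{|w|}\Lambda-1\Bigr)\Bigr)g_1(x)+\Lambda g_2(w/\Lambda).
\]
Then $g=g_1$ for $|w|\le\Lambda$. Since the $f_k$ are bounded, $\Lip g=O(\e)$ for all large $\Lambda$.

From now on we use $x/\Lambda$ as the variable, and call it $x$ again. In this variable $g$ is uniformly within $O(1/\Lambda)$ of
\[
g_\infty(x)=\bigl(1-\beta(|w|-1)\bigr)\e Sw+g_2(w).
\]
Where $|u|\ge r_1$, the two fields coincide and take values in $U$. There the $U^\perp$-component $v=x-u$ of a motion evolves by the linear system, while $u$ obeys an equation of its own, for which
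\begin{equation}\label{clock}
|u|'=\e\Bigl(1-\beta\Bigl(\frac{|u|}{r_1}-5\Bigr)\Bigr)|u|,\qquad
\Bigl(\frac{\zeta}{|u|^2}\Bigr)'=2i\nu\beta\Bigl(\frac{|u|}{r_1}-1\Bigr)\frac{\zeta}{|u|^2}.
\end{equation}
Therefore the set
\[
\mathcal P=\{u\in U:\ |\zeta(u)|\ge16r_1^2,\ |u|\le7r_1\}
\]
is forward invariant. On it, $\tau(u)=\arg\zeta(u)/(2\nu)\in\R/p\Z$ increases with unit speed.

Let us follow a $g_\infty$-motion that starts at a unit vector of $W_m$. It stays in $W_m$ until $|w|=2$, with $(\log|w|)'\ge s-\e\ge\e$. By (ii) of Lemma \ref{swap}, it is then transported by $\Phi$ during a time $\ell$. By (i) it arrives in $U_1$, with norm $r_1$. From then on it stays in $U$ and obeys \eqref{clock}. Thus for $t\ge t_2:=\e^{-1}\log(5r_1)$ it satisfies
\begin{equation}\label{parked}
v=0,\qquad5r_1\le|u|\le6r_1,\qquad|\zeta(u)|=|u|^2.
\end{equation}

We now add the periodic perturbation, with $\tau(u)$ in the place of time:
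\[
N_*(x)=\beta\Bigl(\frac{|\zeta(u)|}{r_1^2}-15\Bigr)\Bigl(1-\beta\Bigl(\frac{|u|}{r_1}-7\Bigr)\Bigr)\Bigl(1-\beta\Bigl(\frac{|v|}\delta-1\Bigr)\Bigr)K_*(\tau(u))v.
\]
This map is smooth. Its derivative in $v$ has norm at most $5\e$, and its derivative in $u$ has norm at most $C\delta$. We fix $\delta\in(0,1)$, independently of $\Lambda$, so that $\Lip N_*\le6\e$. Our nonlinearity is
\[
N=N_g+N_*.
\]
It is smooth, $N(0)=0$ and $\Lip N=O(\e)$.

Suppose that an orbit of $L+N$ reaches a point where
\begin{equation}\label{trap}
u\in\mathcal P,\qquad|v|<\delta/C_*.
\end{equation}
As $N_*$ takes values in $U^\perp$, the component $u$ stays in $\mathcal P$ and $\tau(u)$ runs as time. As long as $|v|\le\delta$, the component $v$ solves the periodic system of Lemma \ref{periodic}. Hence $|v|<\delta$ forever, and the orbit remains in $|x|<8r_1$.

Consider finally any orbit that starts in the ball of radius $a/\Lambda$, which is the ball of radius $a$ in the original variable. Both $g-g_1$ and $N_*$ vanish for $|w|\le1$. If the $g_1$-motion with the same initial point is not escaping, and $\Lambda>r_0$, the orbit follows it forever and stays in $|x|<1$. Otherwise the orbit follows it up to the time $t_\Lambda$. In the discrete case it also agrees with the $g$-motion at the first integer after $t_\Lambda$, because $N_*$ vanishes at the preceding integer time.

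By \eqref{aligned}, at time $t_\Lambda$ the state is within $o(1)$ of a unit vector of $W_m$, as $\Lambda\to\infty$. Along the $g_\infty$-motion from that vector $N_*$ vanishes, since there either $|u|\le r_1$ or $v=0$. The Lipschitz constants are bounded independently of $\Lambda$. By Gronwall's inequality, the orbit stays within $o(1)$ of this motion during the fixed time $t_2+2$, uniformly in the initial point. By \eqref{parked}, it reaches \eqref{trap} if $\Lambda$ is large enough.

For such a $\Lambda$, all the orbits that start in $|x|\le a/\Lambda$ remain in $|x|<8r_1$. So rich operators are confinable. By Lemmas \ref{rich} and \ref{shells}, every $L$ that satisfies \eqref{nogap} is the linearization of a $\mathcal C^1$ system at a stable equilibrium, with the additional properties stated in the Introduction.

\section{Instability, and the proofs of the Theorems}

For Theorem \ref{banach} we need one linear estimate. With $Q=0$ it is a form of the known relation between expansivity and the approximate point spectrum \cite{Hedlund}, and its dual form is related to shadowing \cite{DP}.

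\begin{lem}\label{sequence}
Let $X$ be a complex Banach space, $L\in\mathcal L(X)$, $\rho>0$, and let $Q$ be a bounded operator from $X$ to a Banach space. Suppose that $x\mapsto((L-\lambda)x,Qx)$ is bounded below for each $|\lambda|=\rho$. Then there is $C$ such that all bounded sequences $(u_n)_{n\in\Z}$ in $X$ satisfy
\[
\sup_n|u_n|\le C\sup_n\bigl(|\rho u_{n+1}-Lu_n|+|Qu_n|\bigr).
\]
\end{lem}

\begin{proof}
Otherwise there are sequences $u^{(j)}$ with supremum $1$ for which the supremum on the right tends to $0$. After shifts, $|u^{(j)}_0|\ge1/2$. The operators $L$ and $Q$ act coordinatewise on $\hat X=\ell^\infty(X)/c_0(X)$, where the hypothesis still holds. The $u^{(j)}$ define a nonzero element of the Banach space $\mathcal Y$ of bounded two-sided sequences in $\hat X$ with $\rho y_{n+1}=Ly_n$ and $Qy_n=0$. The shift is a surjective isometry of $\mathcal Y$, so it has an approximate eigenvalue $\lambda$ with $|\lambda|=1$. From each approximate eigenvector of norm $1$ take a coordinate of norm at least $1/2$. These vectors lie in $\ker Q$ and their images under $L-\rho\lambda$ tend to $0$, a contradiction.
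\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Composing $N$ with the radial retraction onto a small ball, we may suppose that $N$ is globally Lipschitz. If $X$ is real, we replace $T$ by $T\times T$ on $X_\C$. These changes do not affect stability, and they multiply the Lipschitz constant by at most $4$. So let $X$ be complex and $\Lip N\le\e$ on $X$. The index of $L-\lambda$ is constant near the circle $|\lambda|=\rho$. We distinguish two cases.

\emph{First case: the index is not $+\infty$, and there is $\mu\in\Sigma(L)$ with $|\mu|>\rho$.} Each $L-\lambda$ on the circle has closed range and finite-dimensional kernel, so it becomes bounded below when finitely many functionals are adjoined. This property is open in $\lambda$. By compactness, Lemma \ref{sequence} applies with a $Q$ of finite rank. Let $\e\le1/(2C)$, and let $Z$ be an infinite-dimensional closed subspace on which $\|L-\mu\|\le\e$.

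Suppose that $0$ is stable. Then there is a ball $\mathcal B$ of $Z$ whose orbits stay in the unit ball of $X$. For $x,\tilde x\in\mathcal B$ put
\[
u_n=\rho^{-n}(T^nx-T^n\tilde x)\quad(n\ge0),\qquad u_n=(\mu/\rho)^n(x-\tilde x)\quad(n<0).
\]
This sequence is bounded, and $|\rho u_{n+1}-Lu_n|\le\e|u_n|$ for all $n$. By Lemma \ref{sequence},
\[
|x-\tilde x|\le2C\sup_{n\ge0}\rho^{-n}|QT^nx-QT^n\tilde x|.
\]
Since $Q$ has finite rank and $\rho>1$, the sequences $(\rho^{-n}QT^nx)_{n\ge0}$, $x\in\mathcal B$, form a totally bounded set for the supremum norm. So $\mathcal B$ is totally bounded, which is impossible.

\emph{Second case: the index is $+\infty$, or $\Sigma(L)\subset\{|\lambda|<\rho\}$.} In the first alternative, by compactness there is a finite-dimensional $F\subset X$ with
\begin{equation}\label{onto}
(L-\lambda)X+F=X\qquad(|\lambda|=\rho),
\end{equation}
and there is $\mu$ near the circle, with $|\mu|>\rho$, such that $\ker(L-\mu)$ has infinite dimension. In the second alternative, the spectrum in $|\lambda|\ge\rho$ is a finite set of eigenvalues. After a small increase of $\rho$, \eqref{onto} holds with $F=0$, and we take an eigenvalue $\mu$ with $|\mu|=r(L)>\rho$.

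The operator $(u,f)\mapsto(\rho u_{n+1}-Lu_n-f_n)_n$ maps $\ell^1(\Z;X)\times\ell^1(\Z;F)$ onto $\ell^1(\Z;X)$. Indeed, its adjoint is bounded below, by \eqref{onto} and Lemma \ref{sequence} applied to $L^*$, with $Q$ the restriction to $F$ and with time reversed. Give finite sequences the norm $\|u\|=\sum_n\rho^{-n}|u_n|$, and pairs the sum of the norms. It follows that the operators
\[
\mathcal E:X^{k+1}\times F^k\to X^k,\qquad\mathcal E(u,f)_n=u_{n+1}-Lu_n-f_n\quad(0\le n<k),
\]
are onto with a constant independent of $k$. By the Bartle--Graves theorem in the form of \cite[Prop.~7.2]{Michael}, they have continuous right inverses $\mathcal R$, not necessarily linear, with $\|\mathcal Rg\|\le C\|g\|$ and $C$ independent of $k$. Put $C_1=(1-\rho/|\mu|)^{-1}$ and let $\e\le1/(16CC_1)$.

Let $\xi\in\ker(L-\mu)$ be a unit vector and $v_n=\mu^{n-k}\xi$ for $0\le n\le k$. Then $\mathcal E(v,0)=0$ and $\|v\|\le C_1\rho^{-k}$. For $f\in F^k$ define
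\[
p_0=0,\qquad p_{n+1}=T(p_n)-f_n,\qquad\mathcal N_f(u)_n=N(p_n+u_n)-N(p_n).
\]
However large the $p_n$ may be, $\mathcal N_f$ is $\e$-Lipschitz and vanishes at $0$. We solve $\mathcal E(u,\tilde f)=\mathcal N_f(u)$ by the iteration of L.M. Graves \cite{Graves}: starting from $(v,0)$, we repeatedly add $\mathcal R(\mathcal N_f(u)-\mathcal E(u,\tilde f))$ to $(u,\tilde f)$. The first residual has norm at most $\e\|v\|$, and each step multiplies this bound by $C\e\le1/2$. The convergence is uniform in $f$, so the limit depends continuously on $f$, and
\[
\|u-v\|+\|\tilde f\|\le2C\e\|v\|\le\rho^{-k}/8.
\]
By Brouwer's theorem, $f\mapsto\tilde f$ has a fixed point in the ball $\|f\|\le\rho^{-k}$ of $F^k$. For this $f$ the two forcing terms cancel, and $x_n=p_n+u_n$ is an orbit of $T$. It satisfies
\[
|x_0|\le(C_1+1)\rho^{-k},\qquad|x_k-p_k-\xi|\le1/8.
\]
Moreover, $p_k$ lies in a compact set that does not depend on $\xi$, namely the image of that ball under $f\mapsto p_k$.

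If $F=0$, then $p_k=0$ and $|x_k|\ge7/8$. Otherwise $\ker(L-\mu)$ contains infinitely many unit vectors at mutual distances at least $1/2$. For two of them the points $p_k$ are within $1/8$ of each other, so the points $x_k$ are at distance at least $1/8$. In both situations, for every $k$ there is an orbit with $|x_0|\le(C_1+1)\rho^{-k}$ and $|x_k|\ge1/16$. So $0$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{map}]
If $T$ is of class $\mathcal C^1$, then $T-DT(0)$ is $\e$-Lipschitz near $0$ for every $\e>0$. So Theorem \ref{banach} shows that (b) implies (a). If (b) fails, the compact set $\Sigma(L)$ meets every circle $|\lambda|=\rho$ with $1\le\rho\le r(L)$. This is \eqref{nogap}, and Section \ref{construction} shows that (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
That (b) implies (a) is the classical theorem. It also follows from Theorem \ref{banach}, applied to the time-one map. Suppose that (b) fails. If a line $\Real z=c$ with $0<c<s$ missed $\Sigma(L)$, so would a vertical strip around it. This strip would lie in the unbounded component of $\C\setminus\Sigma(L)$, so it would contain only countably many points of $\sigma(L)$, and (b) would hold for a nearby line. Hence all these lines meet $\Sigma(L)$. By compactness \eqref{nogap} holds, and Section \ref{construction} shows that (a) fails.
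\end{proof}

\end{document}
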